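# Spectral representation and Szegő's theorem for orthogonal rational functions with arbitrary poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velázquez showed that, in a basis of orthogonal rational functions on the unit circle, multiplication by $z$ is an operator Möbius transform of a CMV or Hessenberg matrix, provided the poles stay away from the circle. We remove this hypothesis. For arbitrary poles off the circle the transform is an isometry, and we compute both of its defect numbers from the poles and the recurrence coefficients. This gives necessary and sufficient conditions for unitarity and for completeness. The main step is a Szegő theorem for every pole sequence: a two-sided estimate of the logarithmic integral in terms of the recurrence coefficients, with absolute constants.

## 1. Setting and known results

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$. Fix sequences $(\alpha_n)_{n\ge1}$ and $(a_n)_{n\ge1}$ in the open unit disk $\mathbb D$, and put $\alpha_0=0$. Write
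$$\varepsilon_n=1-|\alpha_n|^2,\qquad \eta_n=\sqrt{\varepsilon_n},\qquad \rho_n=\sqrt{1-|a_n|^2},$$
$$\varpi_n=1-\bar\alpha_nz,\quad \varpi_n^*=z-\alpha_n,\quad \zeta_n=\frac{\varpi_n^*}{\varpi_n},\quad \pi_n=\prod_{j=1}^n\varpi_j,\quad \omega_n=\prod_{j=1}^n\varpi_j^*.$$
Let $\mathcal P_n$ be the polynomials of degree at most $n$, and let $\mathcal L_n=\mathcal P_n/\pi_n$. Define $\phi_n,\phi_n^*\in\mathcal L_n$ by $\phi_0=\phi_0^*=1$ and
$$\frac{\varpi_n}{\eta_n}\begin{pmatrix}\phi_n\\ \phi_n^*\end{pmatrix}
=\frac1{\rho_n\eta_{n-1}}\begin{pmatrix}1&a_n\\ \bar a_n&1\end{pmatrix}
\begin{pmatrix}\varpi_{n-1}^*\phi_{n-1}\\ \varpi_{n-1}\phi_{n-1}^*\end{pmatrix}.\tag{1}$$
On $\mathbb T$ we have $\phi_n^*=(\omega_n/\pi_n)\overline{\phi_n}$.

Let $\mathfrak M$ be the set of probability measures on $\mathbb T$ for which the $\phi_n$ are orthonormal. It is nonempty and weakly compact, and it is a single point if $\sum\varepsilon_n=\infty$. For fixed $\alpha$, each probability measure with infinite support arises from exactly one sequence $a$. See [4, Theorems 4.1.3 and 8.1.4] and [12, §2].

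Put
$$H(\mu)=-\int\log\mu'\,dm\in[0,\infty],$$
where $\mu'$ is the density of the absolutely continuous part of $\mu$. We use two classical facts [11, Chapter 2]. First, $H$ is weakly lower semicontinuous. Second, Szegő's theorem says that
$$e^{-H(\mu)}=\inf\Big\{\int|q|^2d\mu:\ q\text{ a polynomial},\ q(0)=1\Big\}.$$

### The Möbius transform

Choose $\Lambda\subset\{1,2,\dots\}$, the set of indices whose poles are reflected into $\mathbb D$. Let $\Lambda^c$ be its complement in $\{1,2,\dots\}$. Set
$$\beta_n=\prod_{j\in\Lambda,\ j\le n}\zeta_j,\qquad
\chi_n=\begin{cases}\phi_n/\beta_n,&n\notin\Lambda,\\ \phi_n^*/\beta_n,&n\in\Lambda.\end{cases}$$
The $\chi_n$, $n\ge0$, are orthonormal for every $\mu\in\mathfrak M$. Exchanging $\Lambda$ and $\Lambda^c$ conjugates them on $\mathbb T$, so we may assume that $\Lambda^c$ is infinite.

Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$. Let $\Theta_n$ act as $\begin{pmatrix}-a_n&\rho_n\\ \rho_n&\bar a_n\end{pmatrix}$ on coordinates $n-1,n$ and as the identity elsewhere. Define
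$$G_1=\Theta_1,\qquad G_{n+1}=\begin{cases}G_n\Theta_{n+1},&n\notin\Lambda,\\ \Theta_{n+1}G_n,&n\in\Lambda.\end{cases}$$
If $j<N\le n$ and $N\in\Lambda^c$, then $G_ne_j=G_Ne_j\in\operatorname{span}(e_0,\dots,e_N)$. Hence $G_n$ converges strongly to an isometry $G$ with finitely supported columns. It is the Hessenberg matrix when $\Lambda=\emptyset$ and the CMV matrix when $\Lambda$ consists of the even numbers.

With $A=\operatorname{diag}(\alpha_n)_{n\ge0}$ and $\eta=\operatorname{diag}(\eta_n)_{n\ge0}$, the Möbius transform of $G$ is
$$\eta^{-1}(G+A)(1+A^*G)^{-1}\eta.\tag{2}$$

### Previous results

The main theorems of Velázquez [12, Theorems 4.1 and 5.1] assume $\sup|\alpha_n|<1$. They state:

* In the CMV case, $(\chi_n)$ is a basis of $L^2(\mu)$ and (2) is the matrix of multiplication by $z$.
* In the Hessenberg case, (2) represents multiplication by $z$ on the closed span of the $\phi_n$. It is unitary iff $H(\mu)=\infty$, iff $a\notin\ell^2$.

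He also proved completeness in the CMV case when $\sum\varepsilon_{2n}=\sum\varepsilon_{2n-1}=\infty$ [12, Proposition 5.3]. Bultheel, Cruz-Barroso and Lasarow [7] extended formula (2) to general $\Lambda$, using the snake-shaped matrices of Cruz-Barroso and Delvaux [8].

When $\sup|\alpha_n|=1$, the operator $\eta^{-1}$ is unbounded and $1+A^*G$ need not have a bounded inverse. The following results are known in this regime.

* If $\sum\varepsilon_n=\infty$, the $\phi_n$ are complete iff $H(\mu)=\infty$ [4, Corollary 7.2.4].
* Baratchart, Kupin, Lunot and Olivi [1] obtained Szegő asymptotics. They assume $H(\mu)<\infty$ and regularity of $\mu$ near the boundary limit points of $\alpha$.
* If $\sum\varepsilon_n<\infty$, uniqueness of $\mu$ is the classical Nevanlinna–Denjoy determinacy question. See [5, 6] for nested disks and density in this setting.
* Derevyagin [9] characterized determinacy of half-plane Nevanlinna–Pick problems by self-adjointness of an operator built from a tridiagonal pencil.

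I know of no earlier criterion in terms of $(a,\alpha)$, valid for general poles, for either the unitarity of (2) or the finiteness of $H(\mu)$.

## 2. Results

Put $\tau_n=-\alpha_n/|\alpha_n|$, with $\tau_n=1$ if $\alpha_n=0$, and
$$T_n=\frac1{\rho_n}\begin{pmatrix}\tau_n&-\bar a_n\\ -a_n\tau_n&1\end{pmatrix}.$$
Write $j\prec k$ if $0\le j<k$ and $\sum_{j<n<k}\varepsilon_n<1$. Define
$$S=\sum_{j\prec k}\varepsilon_j\varepsilon_k\,\big|(T_{j+1}\cdots T_k)_{12}\big|^2.\tag{3}$$
In the polynomial case $\alpha\equiv0$, this is $\sum|a_n|^2/\rho_n^2$.

For $x$ in the space $c_{00}$ of finitely supported sequences, put
$$Px=\eta^{-1}(1+A^*G)x,\qquad Qx=\eta^{-1}(G+A)x.$$
Both vectors lie in $c_{00}$. We interpret (2) as the closure $W$ of the map $Px\mapsto Qx$. For $\mu\in\mathfrak M$, let $J:\ell^2\to L^2(\mu)$ be the isometry with $Je_n=\chi_n$.

**Theorem 1.** Let $\alpha$ and $a$ be arbitrary sequences in $\mathbb D$.

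**(a)** $W$ is a well-defined isometry between closed subspaces of $\ell^2$. For every $\mu\in\mathfrak M$ and $x\in\operatorname{dom}W$,
$$zJx=JWx,\qquad Wx=\lim_{r\uparrow1}W_rx,$$
where $W_r$ is the bounded operator (2) formed with $r\alpha$ in place of $\alpha$.

**(b)** The defect numbers $n_+=\dim(\operatorname{dom}W)^\perp$ and $n_-=\dim(\operatorname{ran}W)^\perp$ are $0$ or $1$, and
$$n_+=1\iff S<\infty\ \text{ and }\sum_{n\in\Lambda^c}\varepsilon_n<\infty,$$
$$n_-=1\iff S<\infty\ \text{ and }\sum_{n\in\Lambda}\varepsilon_n<\infty.$$

**(c)** There are three cases.

* If $n_+=n_-=0$, then $\mathfrak M=\{\mu\}$, the $\chi_n$ form a basis of $L^2(\mu)$, and $W$ is the matrix of multiplication by $z$.
* If $n_+\ne n_-$, then $\mathfrak M=\{\mu\}$ and the $\chi_n$ are not complete in $L^2(\mu)$.
* If $n_+=n_-=1$, the unitary extensions of $W$ in $\ell^2$ form a circle. Their spectral measures at $e_0$ are distinct, and they are exactly the $\mu\in\mathfrak M$ for which $(\chi_n)$ is a basis.

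Thus the unitary CMV representation of [12] holds **if and only if**
$$\sum\varepsilon_{2n}=\sum\varepsilon_{2n-1}=\infty\qquad\text{or}\qquad S=\infty.$$

To state the Szegő theorem behind part (b), give $\mathbb D$ the hyperbolic metric
$$d(u,v)=\operatorname{artanh}\Big|\frac{u-v}{1-\bar vu}\Big|.$$
Let $\Gamma_n$ be the disk automorphism with matrix $T_1\cdots T_n$, with $\Gamma_0=\mathrm{id}$, and put $p_n=\Gamma_n(0)$. Every product $T$ of the matrices $T_n$ lies in $U(1,1)$, so $|T_{22}|^2-|T_{12}|^2=1$. Therefore
$$\sinh d(p_j,p_k)=|(T_{j+1}\cdots T_k)_{12}|.\tag{4}$$

Put
$$\kappa_n(w)=\log\big(1+\varepsilon_n\sinh^2d(p_n,w)\big).$$
For a sequence $c=(c_n)_{n\ge0}$ in $\mathbb D$, define
$$\ell_n=d(c_{n-1},c_n),\qquad \psi_n=\min(\ell_n,\ell_n^2/\varepsilon_n),\qquad
E(c)=\sum_{n\ge0}\kappa_n(c_n)+\sum_{n\ge1}\psi_n.$$

**Theorem 2.** Let $H_*=\min_{\mu\in\mathfrak M}H(\mu)$ and $E_*=\inf_cE(c)$. For arbitrary $\alpha$ and $a$,
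$$\tfrac14E_*\le H_*\le14E_*,\qquad\qquad \tfrac1{140}H_*\le S\le600\,H_*e^{24H_*}.$$
In particular, if $\sum\varepsilon_n=\infty$, the orthogonality measure satisfies $\log\mu'\in L^1(m)$ iff $S<\infty$.

The next result shows that the criterion $a\in\ell^2$ does not extend beyond the setting of [12].

**Corollary 3.**

**(a)** With $b_n=\operatorname{artanh}|a_n|$,
$$\tfrac14\sum_{n\ge1}\min(\varepsilon_{n-1},\varepsilon_n)|a_n|^2\le H_*\le14\sum_{n\ge1}\min(b_n,b_n^2/\varepsilon_n).$$

**(b)** Fix $\alpha$. The equivalence "$H_*<\infty$ iff $a\in\ell^2$" holds for all $a$ if and only if $\sup|\alpha_n|<1$.

**(c)** Let $\alpha_n=-\sqrt{1-(n+1)^{-s}}$ with $0<s\le1$, and let $t>0$. For $a_n=(n+1)^{-t}$, we have $H(\mu)<\infty$ iff $2t>1+s$. For $a_n=(-1)^n(n+1)^{-t}$, we have $H(\mu)<\infty$ iff $2t>1-s$.

By (c), no general criterion can depend only on the poles and the moduli $|a_n|$.

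Theorem 2 is modelled on the Szegő theorem of Bessonov and Denisov for canonical systems [2]. The series $S$ is an analogue of their oscillation functional, and $E$ is an analogue of their factorization into slow and fast parts. Identity (8) below is a multipoint version of their entropy formula in [3]. The proofs here do not use their theorems. The key estimate is Lemma 5.

## 3. A sum rule

The Schur function $f_0$ of a probability measure $\mu$ is defined by
$$\frac{1+zf_0(z)}{1-zf_0(z)}=\int\frac{t+z}{t-z}\,d\mu(t).$$
This is a bijection onto the closed unit ball of $H^\infty$, under which finitely supported measures correspond to finite Blaschke products. The following rational Geronimus theorem is known (see [1, 10]). We include a proof to fix the normalization.

**Lemma 4.** If $\mu\in\mathfrak M$, there are analytic functions $f_n:\mathbb D\to\mathbb D$ such that
$$f_{n-1}=\frac{\zeta_nf_n-\bar a_n}{1-a_n\zeta_nf_n},\qquad n\ge1.\tag{5}$$

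*Proof.* Write $\mathcal C[g](z)=\int g(t)(t-z)^{-1}d\mu(t)$, and put
$$X_n=\mathcal C[\varpi_n\phi_n],\qquad Y_n=\mathcal C[\varpi_n\phi_n^*],\qquad Z_n=\mathcal C[\varpi_n^*\phi_n].$$
Then $f_0=Y_0/Z_0$. For $n\ge1$ we have $\int\phi_n\,d\mu=0$, so $X_n=\varpi_n\mathcal C[\phi_n]$ and $Z_n=\varpi_n^*\mathcal C[\phi_n]$.

For $q\in\mathcal P_{n-1}$, orthogonality gives
$$\int\frac{q\phi_n}{\omega_{n-1}}\,d\mu=0,\qquad
\int\frac{q\varpi_n\phi_n^*}{\omega_n}\,d\mu=\int\frac{q\overline{\phi_n}}{\pi_{n-1}}\,d\mu=0.$$
Taking for $q$ the difference quotients of $\omega_{n-1}$ and $\omega_n$, we get
$$\mathcal C[\phi_n]=\omega_{n-1}\,\mathcal C[\phi_n/\omega_{n-1}],\qquad Y_n=\omega_n\,\mathcal C[\overline{\phi_n}/\pi_{n-1}].$$
Moreover $\mathcal C[\phi_n/\omega_{n-1}](\alpha_n)=\langle\phi_n,z^n/\pi_n\rangle\ne0$, because $z^n/\pi_n\in\mathcal L_n\setminus\mathcal L_{n-1}$.

Hence $f_n:=Y_n/Z_n$ is meromorphic in $\mathbb D$, and $\zeta_nf_n=Y_n/X_n$ vanishes at $\alpha_n$. Applying $\mathcal C$ to (1) gives $\zeta_nf_n=(f_{n-1}+\bar a_n)/(1+a_nf_{n-1})$, which is (5). By induction and the Schwarz lemma, $f_n$ is analytic and $|f_n|\le1$. It is not a unimodular constant, since $f_0$ is not a finite Blaschke product. ∎

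Define $h_n(w)=\Gamma_n\big(|\alpha_n|\,\Gamma_n^{-1}(w)\big)$. This map moves $w$ along the geodesic towards $p_n$. Put $w_n=\Gamma_n(f_n(0))$. Since $\zeta_n(0)=\tau_n|\alpha_n|$, equation (5) at $z=0$ gives
$$w_{n-1}=h_n(w_n).\tag{6}$$
If $w=\Gamma_n(u)$ and $r=|\alpha_n|$, then $|u|=\tanh d(p_n,w)$ and
$$\kappa_n(w)=\log\frac{1-r^2|u|^2}{1-|u|^2}=\sum_{k\ge1}\frac{1-r^{2k}}k|u|^{2k}\ \ge\ \varepsilon_n|u|^2.\tag{7}$$

For analytic $f:\mathbb D\to\mathbb D$, let
$$K(f)=\log(1-|f(0)|^2)-\int\log(1-|f|^2)\,dm.$$
Jensen's inequality gives $K(f)\in[0,\infty]$, and $K$ vanishes on constants. Composing $f$ on the left with a disk automorphism does not change $K$, by the mean value property of $\log|1-bf|$ for $b\in\mathbb D$. So (5) and (7) give
$$K(f_{n-1})=K(\zeta_nf_n)=K(f_n)+\kappa_n(w_n).$$
Also, $\mu'=(1-|f_0|^2)/|1-zf_0|^2$ and $1-zf_0$ is outer, so $H(\mu)=K(f_0)+\kappa_0(w_0)$. Thus, for every $N$,
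$$H(\mu)=\sum_{n=0}^N\kappa_n(w_n)+K(f_N).\tag{8}$$

## 4. Proof of Theorem 2

### Step 1: $E_*\le4H_*$

Take $\mu\in\mathfrak M$ and use the sequence $c_n=w_n$. For $n\ge1$ write $r=|\alpha_n|$, $s=|f_n(0)|$ and $\kappa=\kappa_n(w_n)$. By (6) and (7),
$$\ell_n=\operatorname{artanh}s-\operatorname{artanh}(rs)=\frac\kappa2+\log\frac{1+s}{1+rs}
\le\frac\kappa2+\varepsilon_ns\le\frac\kappa2+\sqrt{\varepsilon_n\kappa}.$$
If $\kappa\le\varepsilon_n$, this gives $\ell_n^2/\varepsilon_n\le\frac94\kappa$. Otherwise it gives $\ell_n\le\frac32\kappa$. In both cases $\psi_n\le\frac94\kappa$, and (8) yields $E(w)\le\frac{13}4H(\mu)$.

### Step 2: $H_*\le14E_*$

We use the Möbius-invariant function
$$F(u,v)=2\log\cosh d(u,v)=\log\frac{|1-\bar vu|^2}{(1-|u|^2)(1-|v|^2)}\ge0.$$

**Lemma 5.** For all $n\ge0$ and $w,c\in\mathbb D$,
$$F(h_n(w),c)\le F(w,c)-\kappa_n(w)+2\sqrt{\kappa_n(w)\kappa_n(c)}.$$

*Proof.* Write $w=\Gamma_n(u)$, $c=\Gamma_n(v)$ and $r=|\alpha_n|$. Then
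$$F(ru,v)-F(u,v)=-\kappa_n(w)+2\operatorname{Re}\sum_{k\ge1}\frac{1-r^k}k(\bar vu)^k.$$
Since $0\le1-r^k\le1-r^{2k}$, the claim follows from Cauchy–Schwarz and (7). ∎

Fix a sequence $c$ with $E(c)<\infty$, and fix $N\ge1$. Let $f_N$ be the constant $\Gamma_N^{-1}(c_N)$, define $f_{N-1},\dots,f_0$ by (5), and let $\mu_N$ be the measure with Schur function $f_0$.

Since $\|f_0\|_\infty<1$, this measure has infinite support. Relation (5) determines $a_n=-\overline{f_{n-1}(\alpha_n)}$ and $f_n$ from $f_{n-1}$. So Lemma 4 shows that the first $N$ coefficients of $\mu_N$ are $a_1,\dots,a_N$. Its points $w_0,\dots,w_N$ satisfy (6) and $w_N=c_N$, and (8) gives
$$H(\mu_N)=\sum_{n=0}^N\kappa_n(w_n).$$

Put $F_n=F(w_n,c_n)$. For $1\le n\le N$, write
$$x=\sqrt{\kappa_n(w_n)},\qquad y=\sqrt{\kappa_n(c_n)},\qquad t=\sqrt{\psi_n}.$$
We claim that
$$F_{n-1}-F(w_{n-1},c_n)\le2\ell_n\tanh\big(d(w_{n-1},c_n)+\ell_n\big)\le2t(x+y)+2t^2.\tag{9}$$
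The first inequality follows from the triangle inequality and the mean value theorem. If $\ell_n\ge\varepsilon_n$, then $t^2=\ell_n$ and the second is immediate.

If $\ell_n<\varepsilon_n$, then $\ell_n=t\sqrt{\varepsilon_n}\le t$. We have $d(w_{n-1},p_n)\le d(w_n,p_n)$. Hence subadditivity of $\tanh$ and (7) give
$$\tanh\big(d(w_{n-1},c_n)+\ell_n\big)\le\tanh d(w_n,p_n)+\tanh d(p_n,c_n)+\ell_n\le\frac{x+y}{\sqrt{\varepsilon_n}}+\ell_n.$$
This proves (9).

Combining (9) with Lemma 5,
$$F_{n-1}-F_n\le-x^2+2x(y+t)+2ty+2t^2\le-\tfrac12x^2+7(y^2+t^2).$$
By Lemma 5, the same inequality holds for $n=0$ with $t=0$ and $F_{-1}=0$. Summing over $0\le n\le N$ and using $F_N=0$, we obtain $H(\mu_N)\le14E(c)$.

The functions $\phi_0,\dots,\phi_N$ are orthonormal for $\mu_N$, so every weak limit point of $(\mu_N)$ lies in $\mathfrak M$. Lower semicontinuity gives $H_*\le14E(c)$.

### Step 3: $E_*\le10S$

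Call $|I|=\sum_{n\in I}\varepsilon_n$ the mass of an index set $I$. Cut $\{0,1,\dots\}$ into consecutive intervals $I_0=\{0\},I_1,I_2,\dots$, each as short as possible subject to $|I_i|\ge\frac12$. If $\sum\varepsilon_n<\infty$, this process stops at some $I_M$ and leaves a tail whose finite subsets have mass less than $\frac12$.

Let $I_i'$ be the shortest final segment of $I_i$ with mass at least $\frac12$. By minimality, $j\prec k$ in each of these mutually exclusive situations:

* $j<k$ both lie in $I_i$;
* $j\in I_{i-1}'$ and $k\in I_i$;
* $j\in I_M'$ and $k$ lies in the tail.

Denote the corresponding parts of the sum (3) by $S_i$, $S_i'$ and $S_\infty$.

Choose independent random points $q_i$, taking $q_i=p_j$ with probability $\varepsilon_j/|I_i'|\le2\varepsilon_j$ for $j\in I_i'$. Put $c_0=q_0=p_0$. For $n\in I_i$ with $i\ge1$, place $c_n$ on the geodesic from $q_{i-1}$ to $q_i$, at the fraction $|I_i|^{-1}\sum_{k\in I_i,\,k\le n}\varepsilon_k$ of its length. On the tail put $c_n=q_M$.

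Then
$$\sum_{n\in I_i}\psi_n\le\frac{d(q_{i-1},q_i)^2}{|I_i|}\le2\sinh^2d(q_{i-1},q_i).$$
Hyperbolic balls are convex, so for $n\in I_i$,
$$\kappa_n(c_n)\le\varepsilon_n\sinh^2d(p_n,q_{i-1})+\varepsilon_n\sinh^2d(p_n,q_i).$$
By (4), the expected contribution of $I_i$ to $E(c)$ is at most $8S_i'+2S_i'+4S_i$. That of the tail is at most $2S_\infty$, and $\kappa_0(c_0)=0$. Hence $E_*\le10S$.

### Step 4: $S\le150Ee^{6E}$ whenever $E=E(c)<\infty$

Put $\sigma_n=\sinh^2d(p_n,c_n)$. Then
$$R:=\sum\varepsilon_n\sigma_n\le\prod(1+\varepsilon_n\sigma_n)-1\le e^E-1.$$
For each $n$, both $\{j:j\prec n\}$ and $\{k:n\prec k\}$ have mass at most $2$.

For $j\prec k$, put $\Psi_{jk}=\sum_{j<n\le k}\psi_n\le E$ and $D=d(c_j,c_k)$. Since $\ell_n\le\psi_n+\sqrt{\varepsilon_n\psi_n}$, Cauchy–Schwarz gives $D\le\Psi_{jk}+\sqrt{2\Psi_{jk}}$. Thus
$$D\le2E+\tfrac12,\qquad D^2\le4e^E\Psi_{jk}.$$
We use $\sinh D\le De^D$ and the inequality
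$$\sinh^2(x+y)\le2\sinh^2x+2\sinh^2y+4\sinh^2x\sinh^2y=2\sinh^2x\cosh2y+2\sinh^2y.$$
Applying the latter twice to $d(p_j,p_k)\le d(p_j,c_j)+d(p_k,c_k)+D$ gives
$$\sinh^2d(p_j,p_k)\le2e^{4E+1}\big(2\sigma_j+2\sigma_k+4\sigma_j\sigma_k+4e^E\Psi_{jk}\big).$$

If $j\prec k$ and $j<n\le k$, then $j\prec n$ and $n-1\prec k$. Hence $\sum_{j\prec k}\varepsilon_j\varepsilon_k\Psi_{jk}\le4E$. Summing, and using $R\le\min(Ee^E,e^E)$, we get
$$S\le2e^{4E+1}\big(8R+2R^2+16Ee^E\big)\le52e\cdot Ee^{6E}\le150Ee^{6E}.$$

Steps 1 and 2 give the first pair of inequalities in Theorem 2. Steps 2 and 3 give $H_*\le140S$. Steps 1 and 4 give $S\le600H_*e^{24H_*}$. ∎

## 5. Proof of Theorem 1

The function $\delta_n=\pi_n\beta_n$ is a polynomial of degree at most $n$ with no zeros on $\mathbb T$. Define increasing sequences of spaces
$$\mathcal M_n=\mathcal L_n/\beta_n=\mathcal P_n/\delta_n,\qquad
\mathcal D_n=\{g\in\mathcal M_n:zg\in\mathcal M_n\}=\mathcal P_{n-1}/\delta_n,$$
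with unions $\mathcal M$ and $\mathcal D$.

Fix $\mu\in\mathfrak M$. Since $\phi_n\perp\mathcal L_{n-1}$ and $\phi_n^*\perp\zeta_n\mathcal L_{n-1}$, the functions $\chi_0,\dots,\chi_n$ form an orthonormal basis of $\mathcal M_n$. So $J:c_{00}\to\mathcal M$ is a bijection, and it does not depend on $\mu$.

### Part (a)

The following computation is the algebraic identity behind (2) in [12, 7], arranged so that only finite sums occur. Put
$$u_n=\frac{\varpi_n\chi_n}{\eta_n},\quad v_n=\frac{\varpi_n^*\chi_n}{\eta_n},\quad
s_n=\frac{\varpi_n\phi_n}{\eta_n\beta_{n-1}},\quad t_n=\frac{\varpi_n\phi_n^*}{\eta_n\beta_{n-1}}.$$
Identifying $\Theta_{n+1}$ with its $2\times2$ block, we can rewrite (1) as
$$\Big(\frac{\varpi_n\phi_n^*}{\eta_n\beta_n},\ s_{n+1}\Big)\Theta_{n+1}=\Big(\frac{\varpi_n^*\phi_n}{\eta_n\beta_n},\ t_{n+1}\Big).$$
For $n=0$ this says $(u_0,s_1)\Theta_1=(v_0,t_1)$. For $n\ge1$ there are two cases.

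* If $n\notin\Lambda$, then $s_n=u_n$ and $(t_n,s_{n+1})\Theta_{n+1}=(v_n,t_{n+1})$.
* If $n\in\Lambda$, then $t_n=v_n$ and $(u_n,s_{n+1})\Theta_{n+1}=(s_n,t_{n+1})$.

By induction, on coordinates $0,\dots,n$,
$$(u_0,\dots,u_{n-1},s_n)G_n=(v_0,\dots,v_{n-1},t_n).$$
Taking $n\in\Lambda^c$ large gives $\sum v_jx_j=\sum u_j(Gx)_j$ for $x\in c_{00}$. Substituting $\varpi_j=1-\bar\alpha_jz$ and $\varpi_j^*=z-\alpha_j$, we obtain
$$zJPx=JQx.\tag{10}$$

The map $P$ is injective, since $\|A^*Gx\|<\|x\|$ for $x\ne0$. For $N\in\Lambda^c$, (10) shows that $JP$ maps $\operatorname{span}(e_0,\dots,e_{N-1})$ into $\mathcal D_N$. Both spaces have dimension $N$, so it is onto. Hence
$$W\text{ is the closure of }J^{-1}zJ\text{ on }J^{-1}\mathcal D.\tag{11}$$
In particular, $W$ is isometric and $zJ=JW$ on its domain.

Apply this to the sequence $r\alpha$, and let $P_r,Q_r$ be the corresponding operators. Since $P_r$ is boundedly invertible, $W_r$ is an isometry on all of $\ell^2$. For $x\in c_{00}$,
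$$\|W_rPx-Qx\|\le\|Px-P_rx\|+\|Q_rx-Qx\|\to0\qquad(r\uparrow1).$$
The space $Pc_{00}$ is dense in $\operatorname{dom}W$, so (a) follows.

### Unitary extensions

From now on we use only (11). It defines an isometry $W$ for every $\Lambda$, even when $\Lambda^c$ is finite.

**Lemma 6.** Let $U$ be a unitary extension of $W$ on a Hilbert space containing $\ell^2$. Then $\chi_n(U)e_0=e_n$ for all $n$, and the spectral measure $\nu$ of $U$ at $e_0$ belongs to $\mathfrak M$.

*Proof.* Fix $N$ and let $y=J^{-1}(1/\delta_N)$. By (11), $q(U)y=J^{-1}(q/\delta_N)$ for $q\in\mathcal P_N$. In particular, $\delta_N(U)y=e_0$. Since $\delta_N(U)$ is invertible, $g(U)e_0=J^{-1}g$ for all $g\in\mathcal M_N$.

Hence $\nu$ and $\mu$ induce the same inner product on $\mathcal M_N$. As $|\beta_N|=1$ on $\mathbb T$, they also induce the same inner product on $\mathcal L_N$. ∎

### Part (b)

Exchanging $\Lambda$ and $\Lambda^c$ conjugates the $\chi_n$. By (11), it replaces $W$ by the complex conjugate of $W^{-1}$, and so exchanges $n_+$ and $n_-$. It therefore suffices to treat $n_-$ for every $\Lambda$.

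Let $\xi\perp\operatorname{ran}W$. The linear functional $L(g)=\int g\,\overline{J\xi}\,d\mu$ vanishes on $z\mathcal D_N$. This space is the kernel of $g\mapsto(\beta_Ng)(0)$ on $\mathcal M_N$. Thus
$$L(g)=\lambda_N\,(\beta_Ng)(0)\quad(g\in\mathcal M_N),\qquad \lambda_N=L(1/\beta_N),\quad|\lambda_N|\le\|\xi\|.\tag{12}$$
Any two such functionals are linearly dependent on every $\mathcal M_N$, and hence on $\mathcal M$. So $n_-\le1$.

*Necessity.* Suppose $\xi\ne0$, and choose $N$ with $\lambda_N\ne0$. For $M>N$, apply (12) on $\mathcal M_M$ to $g=1/\beta_N$. This gives
$$0<|\lambda_N|\le\|\xi\|\prod_{j\in\Lambda,\ N<j\le M}|\alpha_j|.$$
Therefore $\sum_{n\in\Lambda}\varepsilon_n<\infty$.

Next regard $\ell^2$ as the first summand of $\ell^2\oplus\ell^2$. Extend $W$ to an isometry $V$ of this space by mapping the orthogonal complement of $\operatorname{dom}W$ isometrically into the second summand. Then $\xi\perp\operatorname{ran}V$. Let $U$ be a unitary extension of $V$, and let $\nu\in\mathfrak M$ be the measure given by Lemma 6.

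Choose $n$ with $\xi_n\ne0$. For every polynomial $q$,
$$|q(0)|\,|\xi_n|=|\langle q(V)e_n,\xi\rangle|\le\|\xi\|\,\|q\chi_n\|_{L^2(\nu)}
\le\|\xi\|\,\max_{\mathbb T}|\chi_n|\,\|q\|_{L^2(\nu)}.$$
Szegő's theorem gives $H(\nu)<\infty$, and Theorem 2 gives $S<\infty$.

*Sufficiency.* Suppose $S<\infty$ and $\sum_{n\in\Lambda}\varepsilon_n<\infty$. By Theorem 2 we may choose $\mu\in\mathfrak M$ with $H(\mu)<\infty$. Let $\beta$ be the Blaschke product with zeros $(\alpha_n)_{n\in\Lambda}$. For $g\in\mathcal M$ we have $\beta g\in H^\infty$, so Jensen's inequality gives
$$\log|(\beta g)(0)|^2\le\int\log|g|^2dm\le H(\mu)+\log\int|g|^2d\mu.$$
Thus $g\mapsto(\beta g)(0)$ is a bounded functional on $\mathcal M$. It vanishes on $z\mathcal D$, and it is nonzero at $1/\beta_N$ for large $N$. Hence $n_-=1$.

### Part (c)

We claim that $(\chi_n)$ is an orthonormal basis of $L^2(\mu)$, with $\mu\in\mathfrak M$, exactly when $\mu$ is the spectral measure at $e_0$ of a unitary extension of $W$ in $\ell^2$.

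If it is a basis, then $J^{-1}zJ$ is such an extension. Conversely, let $U$ be such an extension and $\mu$ its spectral measure. By Lemma 6, $\mu\in\mathfrak M$, and the isometry $g\mapsto g(U)e_0$ from $L^2(\mu)$ to $\ell^2$ sends $\chi_n$ to $e_n$. So $(\chi_n)$ is a basis and $U=J^{-1}zJ$. In particular, $\mu$ determines $U$.

There is one such extension when $n_+=n_-=0$, none when $n_+\ne n_-$, and a circle of them when $n_+=n_-=1$.

Finally, if $n_+=0$, part (a) gives $\int z^kd\mu=(W^ke_0)_0$ for all $k\ge0$ and all $\mu\in\mathfrak M$. So $\mu$ is unique. If $n_-=0$, the same argument applies to $W^{-1}$. ∎

## 6. Proof of Corollary 3

**(a)** By (4), $d(p_{n-1},p_n)=b_n$. The upper bound is Theorem 2 with $c_n=p_n$.

For the lower bound, take $\mu\in\mathfrak M$. Equation (6) gives
$$b_n\le d(p_{n-1},w_{n-1})+d(w_n,p_n),$$
so $|a_n|\le|f_{n-1}(0)|+|f_n(0)|$. By (7),
$$\min(\varepsilon_{n-1},\varepsilon_n)|a_n|^2\le2\kappa_{n-1}(w_{n-1})+2\kappa_n(w_n).$$
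Now sum and use (8).

**(b)** If $\inf\varepsilon_n>0$, the equivalence follows from (a). Otherwise choose infinitely many pairwise nonadjacent indices $n_i\ge1$ with $\sum\varepsilon_{n_i}<\infty$. Prescribe $p_{n_i}=\frac12$, and $p_n=0$ for all other $n$. These points are realized by defining $a_n$ recursively through $-\bar a_n=\Gamma_{n-1}^{-1}(p_n)$.

Then $|a_{n_i}|=\frac12$, so $a\notin\ell^2$. But $c\equiv0$ has $E(c)\le\frac13\sum\varepsilon_{n_i}<\infty$, so $H_*<\infty$.

**(c)** Here $\varepsilon_n=(n+1)^{-s}$ and $\tau_n=1$. The measure is unique, and
$$p_n=-\tanh\sum_{j=1}^n\operatorname{artanh}a_j.$$

Let $a_n=(n+1)^{-t}$. If $2t>1+s$, then $H(\mu)<\infty$ by (a). Conversely, for large $j$ and $j+j^s/2\le k\le j+j^s$, we have $j\prec k$, $\varepsilon_k\asymp j^{-s}$ and $d(p_j,p_k)\asymp j^{s-t}$. For each $j$, these terms contribute at least a fixed multiple of $j^{s-2t}$ to $S$. So $S<\infty$ forces $2t>1+s$.

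Let $a_n=(-1)^n(n+1)^{-t}$. By (a), $H(\mu)<\infty$ forces $s+2t>1$. Conversely, the alternating series estimate shows that $p_n$ converges to some $p\in\mathbb D$, with $d(p_n,p)=O(n^{-t})$. The constant sequence $c\equiv p$ has $\kappa_n(c_n)=O(n^{-s-2t})$, so $E(c)<\infty$ when $s+2t>1$. ∎
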